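\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Err}{\mathsf{e}}
\newcommand{\Nor}{\mathcal{N}}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=*}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Sharp Cache Miss Estimates for Poisson Cluster Request Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the error of the \emph{Che approximation} for a Least Recently Used
(LRU) cache of size $C$ fed by a Poisson cluster process. Olmos, Graham and
Simonian expanded this error to order $1/C$, for an arrival rate proportional to
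$C$ and under a smoothness assumption. We assume only that the request intensity
of each document is unimodal, and that the mean number of requests is finite.
First, we give a necessary and sufficient condition for their expansion, and show
that it holds for almost every ratio of cache size to arrival rate. Then, we
prove that the relative error on the hit probability is at most $C^Ce^{-C}/C!$,
for every cache size and every arrival rate. This constant is optimal for each
$C$. Both results fail as soon as the intensities may have two peaks. For
arbitrary intensities, the worst absolute error converges to $0.2036\ldots$ as
$C$ grows.
\end{abstract}

\noindent\textbf{Keywords:} performance evaluation, LRU cache, shot noise model,
Che approximation, unimodality, Tauberian theorem.

\section{Introduction}

A cache keeps copies of a few documents close to the users who request them. A
request is a \emph{hit} if the cache holds the document, and a \emph{miss}
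otherwise. Under the \emph{Least Recently Used} (LRU) policy, a cache of size $C$
holds the last $C$ distinct documents that were requested. Dimensioning such a
cache requires its hit probability as a function of $C$ and of the traffic.

The classical traffic model draws independent requests from a fixed catalog. Over
long periods, however, documents are published, attract attention for a while,
and are forgotten. Traverso et al.~\cite{traverso} and Olmos et
al.~\cite{catalog} described this by a Poisson cluster process, also called the
\emph{shot noise model}. In either model, the hit probability is usually computed
by replacing the random time to eviction by a constant. This is the \emph{Che
approximation}, which goes back to Fagin~\cite{fagin} and Che et al.~\cite{che}.
Our aim is to determine how accurate it is for the cluster model.

Let us recall the closest work. Fricker et al.~\cite{fricker} explained the
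accuracy of the approximation for a fixed catalog by a Gaussian estimate. Jiang
et al.~\cite{jiang} proved an error bound $O(\sqrt{\log C/C})$ for a fixed
catalog with independent stationary request processes, under regularity
assumptions. For the cluster model, Leonardi and Torrisi~\cite{leonardi} obtained
limit theorems for the time to eviction, and a non-asymptotic error bound which
depends on the request intensities and on a free parameter. Recently, Gao et
al.~\cite{gao} proved convergence of the hit ratio for clusters of renewal type
with a Lipschitz inter-request distribution function.

The most precise estimate that we know for the cluster model is due to Olmos,
Graham and Simonian~\cite[Theorem~7]{ogs}. Let $\gamma$ be the arrival rate of
documents, $\mu_C$ the number of misses of a document, and $m(t)$ the mean number
of misses when the time to eviction is a constant $t$. They proved that if $m$ is
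twice continuously differentiable, then, as $C\to\infty$ with $\theta=C/\gamma$
fixed,
\begin{equation}\label{eq:exp}
  \E\mu_C=m(t_\theta)+\frac{\Err(t_\theta)}{C}+o\Big(\frac1C\Big),
  \qquad
  \Err(t_\theta)=\frac{\theta^2}{2m(t_\theta)^2}
  \Big(m''(t_\theta)-\frac{m'(t_\theta)^2}{m(t_\theta)}\Big),
\end{equation}
where $m(t_\theta)$ is the Che approximation. They verified the assumption for
random rescalings of one smooth unimodal profile~\cite[Proposition~10]{ogs}, and
noted the difficulty of obtaining a general result. Moreover, \eqref{eq:exp}
gives no guarantee for a given cache size.

We make three contributions. They rest on the model recalled in
Section~\ref{sec:model} and on a shape theorem, stated in
Section~\ref{sec:shape}: for unimodal intensities, the approximate hit
probability divided by the cache size is non-increasing. Firstly, in
Section~\ref{sec:expansion}, we prove \eqref{eq:exp} under a weaker condition at
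the single point $t_\theta$. For unimodal intensities this condition is also
necessary. It holds for almost every $\theta$, and for every $\theta$ if the peak
intensity has finite mean. Secondly, in Section~\ref{sec:bounds}, we drop the
scaling and find the optimal error bound valid for all unimodal intensities and
all $\gamma$, together with explicit bounds of order $1/C$. Thirdly, in
Section~\ref{sec:peaks}, we determine what remains true without unimodality.
Section~\ref{sec:conclusion} concludes, and the proofs are gathered in
Section~\ref{sec:proofs}.

\section{Document Request Model}\label{sec:model}

We use the model of~\cite{ogs}. Documents enter the catalog according to a
Poisson process on $\RR$ of rate $\gamma>0$. The \textbf{canonical intensity}
$\lambda$ is a jointly measurable non-negative random function which vanishes on
$(-\infty,0)$. A document entering at time $a$ receives an independent copy of
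$\lambda$. Given this copy, its requests form a Poisson process of intensity
$\lambda(\cdot-a)$. We set
\[
  \Lambda=\int\lambda(u)\dd u,\qquad
  \lambda^*=\operatorname{ess\,sup}\lambda,\qquad
  m_0=\E[1-e^{-\Lambda}],
\]
and assume throughout that $0<\E\Lambda<\infty$.

We say that $\lambda$ is \textbf{unimodal} if, almost surely, it is
non-decreasing on $(-\infty,u_*)$ and non-increasing on $(u_*,\infty)$ for some
$u_*$. The mode $u_*$ and the whole shape may be random, and $\lambda$ may be
discontinuous or unbounded. This class contains the family
of~\cite[Proposition~10]{ogs} and the Box Model $\lambda=R\,\I_{[0,L]}$, for any
law of $(R,L)$.

A \textbf{gap} is the interval between two consecutive requests for the same
document. Define
\begin{equation}\label{eq:m}
  m(t)=\E\int\lambda(u)\exp\Big(-\int_u^{u+t}\lambda\Big)\dd u,
  \qquad M(t)=\int_0^t m(s)\dd s .
\end{equation}
Thus $m(t)$ is the mean number of requests for a document that are not followed
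by another one within time $t$, and $m(t)-m_0$ is the mean number of its gaps
longer than $t$. The function $m$ is continuous and non-increasing, from
$m(0)=\E\Lambda$ to $m_0>0$. Hence $M$ is a bi-Lipschitz bijection of
$[0,\infty)$. The following result is our starting point.

\begin{thm}[Integral Formula {\cite[Theorem~3 and Section~5]{ogs}}]
  Let $C\ge1$ be an integer, $\theta=C/\gamma$, and let $X_C$ be the average of
  $C$ independent exponential variables of mean $1$. The number $\mu_C$ of misses
  of a tagged document satisfies
  \[
    \E\mu_C=\E\,m(T_C),\qquad T_C=M^{-1}(\theta X_C).
  \]
\end{thm}

The \textbf{characteristic time} is $t_\theta=M^{-1}(\theta)$. We write
\[
  f(\theta)=m(t_\theta),\qquad H(\theta)=1-\frac{f(\theta)}{\E\Lambda},
\]
and call $H$ the \textbf{hit curve}. The hit probability
$q_C=1-\E\mu_C/\E\Lambda$ is then
\begin{equation}\label{eq:q}
  q_C=\E\,H(\theta X_C),
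\end{equation}
and its Che approximation is $H(\theta)$.

\section{Shape of the Hit Curve}\label{sec:shape}

Hit curves of timer-based caches are known to be concave when the inter-request
law has a decreasing hazard rate, see Ferragut et al.~\cite{ferragut}. Here, this
means that $m$ is log-convex. That is the case when $\lambda$ is non-increasing
on $(0,\infty)$, since \eqref{eq:m} is then a mixture of log-convex functions. It
is not always the case for unimodal $\lambda$, and we need a substitute.

Call $\lambda$ \textbf{regular} if there is a constant $K$ such that, almost
surely, $\lambda$ is $K$-Lipschitz on $\RR$ and vanishes outside $[0,K]$. Given
$r>0$, consider the following functions of $u\in\RR$:
\[
  x=\lambda(u),\qquad y=\lambda(u+r),\qquad z=\min(x,y),\qquad
  w=\exp\Big(-\int_u^{u+r}\lambda\Big).
\]
A prime on these functions denotes the derivative in $u$.

\begin{pro}[Second Order Identity]\label{pro:identity}
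  Let $\lambda$ be regular and unimodal. Then $m\in\mathcal C^2[0,\infty)$, and
  for $r>0$ and $c\in\RR$,
  \begin{equation}\label{eq:identity}
    (m''+2cm'+c^2m)(r)
    =\E\int\Big[z(z-c)^2+|x-y|\Big(|z'|+\frac{(z-c)(3z-c)}2\Big)\Big]w\dd u .
  \end{equation}
  Moreover, at every $r>0$,
  \begin{equation}\label{eq:curv}
    -\frac{m_0}{3}\Big(\frac{m'}{m}\Big)^2\le m''-\frac{m'^2}{m},
    \qquad
    0\le m''\le\frac{12\,\E\Lambda}{e^2r^2}+\frac{2\,\E\lambda^*}{r}.
  \end{equation}
\end{pro}

The proof is in Section~\ref{pf:identity}. The inequality $m''\ge0$ says that the
gap lengths have a non-increasing density. In the limit of low intensity, it
reduces to the theorem of Hodges and Lehmann~\cite{hodges} that the difference of
two i.i.d.\ unimodal variables is unimodal.

\begin{rmk}[Failure of Concavity]\label{rmk:concave}
  Fix a deterministic regular unimodal $g$ equal to its maximum $1$ on $[1,3]$.
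  For $r<1/2$, let $\lambda$ be the sum of $\varepsilon g$ and a Lipschitz
  unimodal spike of mass $1$ supported in $[2,2+r/2]$. Take $c=3\varepsilon/2$
  and $\varepsilon\le1$. The points $u$ for which $u$ or $u+r$ lies in the spike
  contribute at most $-c^2e^{-2}/3$ to \eqref{eq:identity}. The other points
  contribute $O(\varepsilon^3+\varepsilon^2r)$. For small $\varepsilon$ and $r$
  the total is negative. Then $mm''<m'^2$ at $r$, and $H$ is not concave.
\end{rmk}

In this example, the spike that destroys concavity at time $r$ also produces many
hits at shorter times. The next theorem shows that such a compensation always
takes place.

\begin{thm}[Star-Shaped Hit Curve]\label{thm:star}
  If $\lambda$ is unimodal, then $m$ is convex, and $H(\theta)/\theta$ is
  non-increasing on $(0,\infty)$.
\end{thm}

The proof is in Section~\ref{pf:star}.

\section{Asymptotic Expansion}\label{sec:expansion}

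In this section $\theta>0$ is fixed and $C=\gamma\theta\to\infty$. The
\textbf{symmetric second derivative} of $m$ is
\[
  D^2m(t)=\lim_{h\downarrow0}\frac{m(t+h)+m(t-h)-2m(t)}{h^2},
\]
and we say that it exists when the limit exists and is finite.

\begin{thm}[Expansion without Smoothness]\label{thm:expansion}\leavevmode
  \begin{enumerate}
    \item Let $\lambda$ be arbitrary. If $m'(t_\theta)$ and $D^2m(t_\theta)$
      exist, then \eqref{eq:exp} holds, with $D^2m$ in place of $m''$.
    \item Let $\lambda$ be unimodal. Then $C\,(\E\mu_C-m(t_\theta))$ has a finite
      limit if and only if $D^2m(t_\theta)$ exists. In that case $m'(t_\theta)$
      exists as well, so that \textnormal{(i)} applies.
    \item Let $\lambda$ be unimodal. Then the expansion holds for almost every
      $\theta>0$. If $\E\lambda^*<\infty$, it holds for every $\theta>0$.
  \end{enumerate}
\end{thm}

The proof is in Section~\ref{pf:expansion}. Part (i)
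contains~\cite[Theorem~7]{ogs}. Part (ii) is a Tauberian statement, in the spirit
of the converse of Fatou's theorem due to Loomis~\cite{loomis}.

\begin{rmk}[Optimality of the Moment Condition]
  Let $R\ge2$ be any random variable with $\E R=\infty$, and let
  $\lambda=R\,\I_{[0,1/R)}+\I_{[1/R,1]}$. Then $\lambda$ is unimodal,
  $\lambda^*=R$ and $\Lambda<2$. Given $R$, the function $m$ is convex, is
  constant on $[1,\infty)$, and satisfies
  $-m'(r)=\int xyw\dd u\ge Re^{-2}(1-r)$ for $1-1/R<r<1$. Its symmetric
  difference quotient at $1$ thus has lower limit at least $Re^{-2}/2$. After
  averaging over $R$, the quotient tends to infinity by Fatou's lemma. By (ii),
  the expansion fails at $\theta=M(1)$.
\end{rmk}

\section{Uniform Error Bounds}\label{sec:bounds}

We now let $C$ and $\gamma$ be arbitrary, and keep the notation
$\theta=C/\gamma$. Set
\[
  \delta_C=\frac{C^Ce^{-C}}{C!}<\frac1{\sqrt{2\pi C}} .
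\]

\begin{thm}[Optimal Bound for the Che Approximation]\label{thm:sharp}
  For every unimodal $\lambda$, every $C\ge1$ and every $\gamma>0$,
  \begin{equation}\label{eq:sharp}
    |q_C-H(\theta)|\le\delta_C\,H(\theta).
  \end{equation}
  For each $C\ge1$, the suprema over all unimodal $\lambda$ and all $\gamma$ are
  \[
    \sup|q_C-H(\theta)|=\sup\frac{|q_C-H(\theta)|}{H(\theta)}=\delta_C ,
  \]
  and they are unchanged if $\lambda$ is restricted to deterministic boxes.
\end{thm}

The proof is in Section~\ref{pf:sharp}. For instance, the relative error is below
$1\%$ whenever $C\ge1600$, whatever the popularities, lifespans and unimodal
profiles of the documents. The number $1-\delta_C$ is also known as the
correlation gap of uniform matroids of rank $C$, see Yan~\cite{yan}.

The worst case has order $C^{-1/2}$, so the order $1/C$ in \eqref{eq:exp} is not
uniform in the model. It does hold for every $C$ with an explicit model-dependent
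constant. It also holds with a universal constant after integration over
$\log\theta$.

\begin{thm}[Explicit Bounds of Order $1/C$]\label{thm:explicit}
  Let $\lambda$ be unimodal and $C\ge1$. For every $\theta>0$,
  \begin{equation}\label{eq:pointwise}
    |q_C-H(\theta)|\le\frac{(\E\Lambda)^2+\theta\,\E\lambda^*}{m_0^2\,C}.
  \end{equation}
  Moreover, regarding $q_C$ as a function of $\theta$, and with
  $H(\infty)=1-m_0/\E\Lambda$,
  \begin{equation}\label{eq:mean}
    \frac{H(\infty)}{2C}\le\int_0^\infty|q_C-H(\theta)|\,\frac{\dd\theta}{\theta}
    \le\frac{H(\infty)}{C}.
  \end{equation}
\end{thm}

The proof is in Section~\ref{pf:explicit}.

\section{Intensities with Several Peaks}\label{sec:peaks}

One may hope to remove unimodality from Theorems~\ref{thm:expansion}(iii)
and~\ref{thm:sharp}. Both already fail when $\lambda$ is a \textbf{sum of two
boxes}, that is, a multiple of the indicator of the union of two disjoint
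intervals. Let
\[
  \kappa=\max_{s>0}\frac{(1-e^{-s})^2}{s}=0.4072\ldots
\]

\begin{thm}[Arbitrary Intensities]\label{thm:general}\leavevmode
  \begin{enumerate}
    \item For every $\lambda$ and almost every $\theta$, we have
      $\E\mu_C-m(t_\theta)=o(C^{-1/2})$ as $C=\gamma\theta\to\infty$.
    \item This rate is optimal. For every positive sequence $\varepsilon_C\to0$,
      there is a random sum of two boxes, with $\Lambda=2$, such that for almost
      every $\theta>0$,
      \[
        \limsup_{C\to\infty}\frac{|\E\mu_C-m(t_\theta)|}{\varepsilon_C\,C^{-1/2}}=\infty .
      \]
    \item Taking the supremum over all $\lambda$ and all $\gamma$,
      \[
        \lim_{C\to\infty}\ \sup|q_C-H(\theta)|=\frac\kappa2=0.2036\ldots
      \]
      For sums of two boxes, the lower limit of the supremum is at least
      $\kappa/4$.
  \end{enumerate}
\end{thm}

The proof is in Section~\ref{pf:general}.

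\section{Concluding Remarks}\label{sec:conclusion}

For Poisson cluster traffic, unimodality of the intensities is enough to control
the Che approximation. It yields an exact criterion for the expansion
of~\cite{ogs}, and an optimal error bound that depends only on the cache size.
With a second peak, the expansion can fail almost everywhere, and the worst error
does not vanish for large caches.

We have left two constants undetermined. The bound \eqref{eq:sharp} is approached
with $q_C<H(\theta)$. By Remark~\ref{rmk:concave} and
Theorem~\ref{thm:expansion}, the opposite sign also occurs, but we do not know
the best constant on that side alone. For arbitrary intensities, we have found
the limit of the worst error, but not its value for a given $C$.

\section{Proof Section}\label{sec:proofs}

Integrals without limits are over $\RR$, and $K$ denotes a finite constant which
may change from line to line.

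\subsection{Proof of Proposition~\ref{pro:identity}}\label{pf:identity}

Regularity allows us to differentiate \eqref{eq:m} twice by dominated
convergence:
\begin{equation}\label{eq:derivs}
  m(r)=\E\!\int xw\dd u,\qquad m'(r)=-\E\!\int xyw\dd u,\qquad
  m''(r)=\E\!\int x(y^2-y')w\dd u .
\end{equation}
These are continuous in $r$, because translations are continuous in $L^1$. The
left side of \eqref{eq:identity} is therefore $\E\int F_1\dd u$, where
$F_1=x[(y-c)^2-y']w$. Let $F_2$ be the integrand on the right side.

Fix a realization of $\lambda$, with mode $u_*$. On $[u_*-r,u_*]$ the function
$x-y$ is non-decreasing, from a non-positive to a non-negative value. Let $u_0$
be a zero of $x-y$ in this interval. Then, almost everywhere,
\begin{equation}\label{eq:split}
  z=x,\ x'\ge0\ \text{ on }(-\infty,u_0],\qquad
  z=y,\ y'\le0\ \text{ on }[u_0,\infty).
\end{equation}
Using $w'=(x-y)w$, a direct expansion gives
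\[
  F_1-F_2=
  \begin{cases}
    \frac12\big((c^2+x^2-2xy)w\big)' & \text{on }(-\infty,u_0],\\[2pt]
    \frac12\big((c^2-y^2)w\big)' & \text{on }[u_0,\infty).
  \end{cases}
\]
The two primitives agree at $u_0$, and both equal $c^2/2$ at infinity. Hence
$\int F_1=\int F_2$, which proves \eqref{eq:identity}.

Next, $(z-c)(3z-c)/2\ge-c^2/6$, and by \eqref{eq:split},
\[
  \int|x-y|w\dd u=\int|w'|\dd u=2(1-w(u_0))\le2(1-e^{-\Lambda}).
\]
So \eqref{eq:identity} is at least $-c^2m_0/3$. The choice $c=-m'(r)/m(r)$ gives
the first inequality in \eqref{eq:curv}.

Finally, for $c=0$,
\begin{equation}\label{eq:second}
  m''(r)=\E\int\Big[z^3+|x-y|\Big(|z'|+\frac32z^2\Big)\Big]w\dd u\ge0 .
\end{equation}
By unimodality $\lambda\ge z$ on $[u,u+r]$, so that $w\le e^{-rz}$. Since
$z^2e^{-rz}\le4/(er)^2$,
\[
  \int\Big(z^3+\frac32|x-y|z^2\Big)w\dd u
  \le\frac32\int(x+y)z^2e^{-rz}\dd u\le\frac{12\Lambda}{e^2r^2}.
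\]
Since $z$ is monotone on each side of $u_0$, the remaining term is at most
$\lambda^*\int|z'|e^{-rz}\dd u\le2\lambda^*/r$. \qed

\subsection{Proof of Theorem~\ref{thm:star}}\label{pf:star}

\paragraph{Step 1: reduction to regular intensities.}
Let $g_n=\min(\lambda,n)\I_{[0,n]}$, which is unimodal, and
$\lambda_n(u)=n\int_{u-1/n}^ug_n$. Then $\lambda_n$ is regular. Its derivative
$n(g_n(u)-g_n(u-1/n))$ is non-negative before the mode of $g_n$, non-increasing
during the next $1/n$ time units, and non-positive afterwards. So $\lambda_n$ is
unimodal. Moreover $\Lambda_n\le\Lambda$, $\lambda_n^*\le\lambda^*$, and
$\|\lambda_n-\lambda\|_1\to0$ almost surely.

For each realization, the integrals in \eqref{eq:m} for $\lambda_n$ and $\lambda$
differ by at most
\[
  \min\{\Lambda,\ (1+\Lambda)\|\lambda_n-\lambda\|_1\}.
\]
Hence the functions $m$ associated with $\lambda_n$ converge uniformly to that of
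$\lambda$. It follows that $m_0$, $t_\theta$, $H(\theta)$ and $q_C$ converge too.
We may thus assume that $\lambda$ is regular, and then $m$ is convex by
\eqref{eq:second}.

\paragraph{Step 2: a linear inequality.}
We shall prove that, for all $c,t>0$,
\begin{equation}\label{eq:linear}
  \frac{e^{ct}-1}{c}\big(m'(t)+c\,m(t)\big)+m(0)-m(t)-c\,M(t)\ge0 .
\end{equation}
If $m'(t)<0$, the choice $c=-m'(t)/m(t)$ gives
\begin{equation}\label{eq:hazard}
  -m'(t)M(t)\le m(t)\big(m(0)-m(t)\big),
\end{equation}
and this is trivial if $m'(t)=0$. Inequality \eqref{eq:hazard} says that
$(m(0)-m)/M$ is non-increasing, which is the assertion on $H$.

Since \eqref{eq:linear} is linear in $m$, we may take $\lambda$ deterministic.
Replacing $\lambda(u)$ by $\lambda(u/c)/c$ replaces $m(t)$ by $m(t/c)$, so we may
also take $c=1$. Let $J(t)$ be the left side of \eqref{eq:linear}, and let
$Q=m''+2m'+m$. Then $J(0)=0$, and differentiation shows that
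\begin{equation}\label{eq:J}
  J(t)=\int_0^t(e^r-1)\,Q(r)\dd r .
\end{equation}
Write $Q=Q_++Q_-$, where $Q_+$ and $Q_-$ are the contributions of the sets
$\{z>1\}$ and $\{z\le1\}$ to the integral in \eqref{eq:identity}. We estimate
both through the excess intensity $\hat\lambda=(\lambda-1)^+$, which is regular
and unimodal. Hats denote the quantities associated with $\hat\lambda$. Define the
continuous non-decreasing function
\[
  a(r)=\max_{u}\int_u^{u+r}\hat\lambda .
\]

\paragraph{Step 3: the gain above level $1$.}
On $\{z>1\}$ we have $\lambda>1$ throughout $[u,u+r]$. Thus $z=\hat z+1$,
$|x-y|=|\hat x-\hat y|$ and $w=e^{-r}\hat w$. The bracket in \eqref{eq:identity},
with $c=1$, becomes
\[
  \Big[\hat z^3+|\hat x-\hat y|\Big(|\hat z'|+\frac32\hat z^2\Big)\Big]+\hat x\hat y .
\]
This expression vanishes almost everywhere on $\{z\le1\}=\{\hat z=0\}$. Applying
\eqref{eq:derivs} and \eqref{eq:second} to $\hat\lambda$, we get
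\[
  Q_+(r)=e^{-r}\big(\hat m''(r)-\hat m'(r)\big)
  =\frac{\mathrm d}{\mathrm dr}\big(e^{-r}\hat m'(r)\big)\ge0 .
\]
Integration by parts, followed by the convexity of $\hat m$, yields
\[
  \int_0^t(e^r-1)Q_+\dd r=(1-e^{-t})\hat m'(t)+\hat m(0)-\hat m(t)
  \ge\frac{t-1+e^{-t}}{t}\big(\hat m(0)-\hat m(t)\big).
\]
Let $[v,v+t]$ be an interval attaining $a(t)$. Then
\[
  \hat m(0)-\hat m(t)
  \ge\int_v^{v+t}\hat\lambda(u)\Big(1-e^{-\int_u^{v+t}\hat\lambda}\Big)\dd u
  =\int_0^{a(t)}(1-e^{-s})\dd s\ge\frac{a(t)}2\big(1-e^{-a(t)}\big),
\]
by concavity of $1-e^{-s}$. Therefore
\begin{equation}\label{eq:gain}
  \int_0^t(e^r-1)Q_+(r)\dd r\ge\frac{a(t)}{2t}\,(t-1+e^{-t})\big(1-e^{-a(t)}\big).
\end{equation}

\paragraph{Step 4: the loss below level $1$.}
We claim that
\begin{equation}\label{eq:loss}
  Q_-(r)\ge-\frac13\,e^{-r}\big(1-e^{-a(r)}\big)\,\I\{a(r)>2r/3\}.
\end{equation}
Time reversal exchanges the two sides of $u_0$ in \eqref{eq:split}. So it
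suffices to show that the contribution $S$ of $\{u\ge u_0:y\le1\}$ is at least
half the right side of \eqref{eq:loss}. On $[u_0,\infty)$ we have $z=y\le x$, the
function $y$ is non-increasing, and $w$ is non-decreasing. Put
\[
  \bar x=\min(x,1),\qquad P(s)=\frac{(1-s)(1-3s)}2,\qquad G(s)=\frac{1-(1-s)^3}6 .
\]
For $y\le1$ we have $x=\bar x+\hat x$ and $0\le\bar x-y\le1-y$. Also
$y(1-y)+P(y)=G'(y)$, and $G$ is increasing and concave on $[0,1]$. Dropping the
term in $|z'|$, the bracket in \eqref{eq:identity} is at least
\begin{equation}\label{eq:bracket}
  y(1-y)^2+(x-y)P(y)\ge(\bar x-y)G'(y)+\hat xP(y)\ge\big(G(\bar x)-G(y)\big)+\hat xP(y).
\end{equation}
Here $G(\bar x)-G(y)\ge0$ and $P\ge-1/6$. Moreover $P(y)\ge0$ outside the
interval $I=\{u\ge u_0:1/3<y\le1\}$. If $I$ is empty, then $S\ge0$.

Otherwise let $u_1=\sup I$ and $w_1=w(u_1)$. Then $y(u_1)=1/3$, and
$\lambda\ge1/3$ on $[u_1,u_1+r]$. The first term on the right of
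\eqref{eq:bracket} telescopes:
\begin{equation}\label{eq:slack}
  \int_{u_1}^\infty\big(G(\bar x)-G(y)\big)w\dd u
  \ge w_1\int_{u_1}^{u_1+r}G(\min(\lambda,1))\dd u
  \ge w_1r\,G(1/3)\ge\frac{w_1r}{9},
\end{equation}
since $G(1/3)=19/162$. To treat the second term, let
$\alpha(u)=\int_u^{u+r}\hat\lambda\in[0,a(r)]$. On $I$ we have $\hat y=0$, so
that $\alpha'=-\hat x$. On $I$ we also have $w\le w_1$, and
$w\le e^{-\alpha-r/3}$ because $\min(\lambda,1)\ge1/3$ on $[u,u+r]$. The change
of variable $s=\alpha(u)$ gives
\begin{align*}
  \int_I\hat xw\dd u
  &\le\int_0^{a(r)}\min\big(w_1,e^{-s-r/3}\big)\dd s\\
  &\le\frac{2r}3w_1+e^{-r}\big(1-e^{-a(r)}\big)\I\{a(r)>2r/3\},
\end{align*}
where we split the integral at $s=2r/3$. By \eqref{eq:bracket} and
\eqref{eq:slack}, $S\ge w_1r/9-\frac16\int_I\hat xw\dd u$. The terms in $w_1$
cancel, and \eqref{eq:loss} follows.

\paragraph{Step 5: conclusion.}
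Insert \eqref{eq:gain} and \eqref{eq:loss} into \eqref{eq:J}. Since $a$ is
non-decreasing and $\int_0^t(e^r-1)e^{-r}\dd r=t-1+e^{-t}$, we obtain for $t>0$
\[
  J(t)\ge(t-1+e^{-t})\big(1-e^{-a(t)}\big)\Big(\frac{a(t)}{2t}-\frac13\Big).
\]
So $J(t)\ge0$ whenever $a(t)\ge2t/3$, and this includes $t=0$. For a general $t$,
let $s$ be the largest point of $[0,t]$ with $a(s)\ge2s/3$. On $(s,t]$ we have
$Q_+\ge0$, and $Q_-\ge0$ by \eqref{eq:loss}. Hence $J(t)\ge J(s)\ge0$. \qed

\subsection{Proof of Theorem~\ref{thm:expansion}}\label{pf:expansion}

Write $t=t_\theta$, $\sigma=\theta/m(t)$ and $Z=T_C-t$. Let $\Nor$ be a standard
normal variable.

\begin{lem}[Fluctuations of the Exit Time]\label{lem:Z}
  For any $\lambda$, the variable $\sqrt C\,Z$ converges in law to $\sigma\Nor$,
  and $C^2\,\E Z^4$ is bounded. If $m(t+h)-m(t)=O(h)$, then $\E Z=O(1/C)$. If
  $m'(t)$ exists, then $C\,\E Z\to-\sigma^2m'(t)/(2m(t))$.
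\end{lem}

\begin{proof}
  We have $Z=\int_\theta^{\theta X_C}\mathrm ds/f(s)$, where $1/f$ is continuous
  and bounded. The first two claims follow from the central limit theorem and
  $\E(X_C-1)^4=O(C^{-2})$. Since $\E X_C=1$,
  \[
    \E Z=\E\int_\theta^{\theta X_C}\Big(\frac1{f(s)}-\frac1{f(\theta)}\Big)\dd s .
  \]
  If $m(t+h)-m(t)=O(h)$, the integrand is bounded by $K|s-\theta|$ for all $s$,
  and we use $\E(X_C-1)^2=1/C$. If $m'(t)$ exists, then
  $(1/f)'(\theta)=-m'(t)/m(t)^3$, and the last claim follows from the uniform
  integrability of $C(X_C-1)^2$.
\end{proof}

\paragraph{(i)}
Let $D=D^2m(t)$ and $\rho(h)=m(t+h)-m(t)-m'(t)h$. Then
\begin{equation}\label{eq:rho}
  \E\mu_C-m(t)=m'(t)\,\E Z+\E\rho(Z).
\end{equation}
By Lemma~\ref{lem:Z}, it suffices to show that $C\,\E\rho(Z)\to\sigma^2D/2$. Fix
a small $\eta\in(0,t)$. For $|h|>\eta$ we have $|\rho(h)|\le Kh^4$, so the event
$\{|Z|>\eta\}$ contributes $O(C^{-2})$.

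On $[-\eta,\eta]$, split $\rho$ into its even and odd parts,
$\rho_{\rm e}(h)=Dh^2/2+o(h^2)$ and $\rho_{\rm o}(h)=o(h)$. Since $CZ^2$ is
uniformly integrable, $C\,\E[\rho_{\rm e}(Z);|Z|\le\eta]\to\sigma^2D/2$.

For the odd part we use the density of $Z$. With $\varphi(s)=s-1-\log s$, it is
\[
  p(h)=C\delta_C\,\frac{m(t+h)}{M(t+h)}\,
  \exp\Big(-C\varphi\Big(\frac{M(t+h)}\theta\Big)\Big).
\]
We have $C\delta_C\le\sqrt C$, and
\[
  \frac{m(t+h)}{M(t+h)}=\frac1\sigma+O(h),\qquad
  \varphi\Big(\frac{M(t+h)}\theta\Big)=\frac{h^2}{2\sigma^2}+O(h^3).
\]
If $\eta$ is small enough, it follows that for $0\le h\le\eta$,
\[
  |p(h)-p(-h)|\le K\sqrt C\,(h+Ch^3)\,e^{-Ch^2/(4\sigma^2)} .
\]
Substituting $h=v/\sqrt C$, we obtain
\[
  C\,\big|\E[\rho_{\rm o}(Z);|Z|\le\eta]\big|
  \le K\int_0^{\eta\sqrt C}\sqrt C\,\big|\rho_{\rm o}(v/\sqrt C)\big|\,
  (v+v^3)\,e^{-v^2/(4\sigma^2)}\dd v .
\]
This tends to $0$ by dominated convergence.

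\paragraph{(ii)}
By Theorem~\ref{thm:star}, $m$ is convex. If $D^2m(t)$ exists, the two one-sided
derivatives of $m$ at $t$ coincide, and (i) applies.

Conversely, suppose that $C(\E\mu_C-m(t))$ has a finite limit. Define $\rho$ as
above, with the right derivative of $m$ at $t$. Then $\rho$ is convex and
non-negative, and $\rho(0)=0$. As $m$ is Lipschitz near $t$, Lemma~\ref{lem:Z}
and \eqref{eq:rho} give $\E\rho(Z)=O(1/C)$. Now
\[
  \rho(\pm C^{-1/2})\,\PP(\pm\sqrt C\,Z>1)\le\E\rho(Z),
\]
and these two probabilities have a positive limit. Since $\rho$ is monotone on
each side of $0$ and grows at most linearly, we get $\rho(h)\le Kh^2$ for all
$h\ge-t$. In particular $m'(t)$ exists. By Lemma~\ref{lem:Z} and \eqref{eq:rho}
again, $C\,\E\rho(Z)$ has a finite limit, which we write as $\sigma^2D/2$.

The convex functions $\rho_\varepsilon(v)=\rho(\varepsilon v)/\varepsilon^2$ lie
between $0$ and $Kv^2$. So every sequence $\varepsilon\downarrow0$ has a
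subsequence along which they converge locally uniformly on $\RR$, say to
$\rho_0$. Fix $s>0$, and take $C=\lceil\sigma^2/(s\varepsilon)^2\rceil$ along
this subsequence. Then $Z/\varepsilon$ converges in law to $s\Nor$, with bounded
fourth moments. Therefore
\[
  \E\rho_0(s\Nor)=\lim\E\rho_\varepsilon(Z/\varepsilon)
  =\lim\frac{C\,\E\rho(Z)}{C\varepsilon^2}=\frac{Ds^2}2 .
\]
In other words,
\[
  \int_0^\infty\big(\rho_0(v)+\rho_0(-v)-Dv^2\big)\,e^{-v^2/(2s^2)}\dd v=0
  \qquad\text{for all }s>0 .
\]
Uniqueness of Laplace transforms, in the variable $v^2$, and continuity give
$\rho_0(1)+\rho_0(-1)=D$. This holds for every subsequential limit $\rho_0$.
Hence $\rho_\varepsilon(1)+\rho_\varepsilon(-1)\to D$, which means that
$D^2m(t)=D$.

\paragraph{(iii)}
A convex function has a second order Taylor expansion at almost every point, and
$M$ maps null sets to null sets. This proves the first claim.

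For the second claim, first let $\lambda$ be deterministic, bounded and unimodal.
The functions $A(u)=\lambda(u)e^{\int_0^u\lambda}$ and
$B(u)=\lambda(u)e^{-\int_0^u\lambda}$ are integrable and, in their
right-continuous versions, of bounded variation. We have
$m'(r)=-\int A(u)B(u+r)\dd u$, so by Fubini's theorem
\[
  m'(r_2)-m'(r_1)=-\int_{r_1}^{r_2}\Big(\int A(v-s)\dd B(v)\Big)\dd s .
\]
By dominated convergence, the inner integral has one-sided limits at every $s$.
So $m'$ has finite one-sided derivatives at every $t>0$, and $D^2m(t)$ exists and
is their average. Moreover, \eqref{eq:curv} and Step~1 of Section~\ref{pf:star}
show that for $0<h\le t/2$,
\[
  0\le\frac{m(t+h)+m(t-h)-2m(t)}{h^2}\le\frac{48\Lambda}{e^2t^2}+\frac{4\lambda^*}t .
\]
For a random $\lambda$ with $\E\lambda^*<\infty$, this bound is integrable. By
dominated convergence, $D^2m(t)$ exists for every $t>0$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{pf:sharp}

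Since $\E X_C=1$ and $(C-v)v^{C-1}e^{-v}$ is the derivative of $v^Ce^{-v}$,
\[
  \E(X_C-1)^+=\E(1-X_C)^+=\frac1{C!}\int_0^C(C-v)v^{C-1}e^{-v}\dd v=\delta_C .
\]
The function $H$ is non-decreasing, and $H(\theta)/\theta$ is non-increasing by
Theorem~\ref{thm:star}. Therefore
\[
  H(\theta)\min(1,X_C)\le H(\theta X_C)\le H(\theta)\max(1,X_C).
\]
Taking expectations and using \eqref{eq:q} proves \eqref{eq:sharp}. As $H\le1$,
both suprema are at most $\delta_C$.

Now take $\lambda=\I_{[0,n]}$ and $\gamma=C/n$, so that $\theta=\E\Lambda=n$. For
$t\le n$, formula \eqref{eq:m} gives $m(t)=1+(n-1-t)e^{-t}$. As $n\to\infty$, we
have $m(t)/n\to e^{-t}$ and $M(t)/n\to1-e^{-t}$, locally uniformly. Thus
$H(ns)\to s$ for $0\le s<1$. By monotonicity, $H(ns)\to1$ for $s\ge1$.
Consequently $H(\theta)\to1$, while $q_C\to\E\min(1,X_C)=1-\delta_C$. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{pf:explicit}

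Let $\psi$ be the digamma function and $\ell_C=\log C-\psi(C)$. The classical
bounds $\frac1{2C}<\ell_C<\frac1{2C}+\frac1{12C^2}$ give
\[
  -\E\log X_C=\ell_C\in\Big(\frac1{2C},\frac7{12C}\Big),\qquad
  \E[X_C\log X_C]=\frac1C-\ell_C<\frac1{2C}.
\]
If $g$ is bounded, continuous and monotone on $[0,\infty)$, then Frullani's
integral and Fubini's theorem give
\begin{equation}\label{eq:frullani}
  \int_0^\infty\big(\E g(\theta X_C)-g(\theta)\big)\frac{\dd\theta}\theta
  =\ell_C\,\big(g(0)-g(\infty)\big).
\end{equation}
The choice $g=H$ proves the lower bound in \eqref{eq:mean}.

For the two upper bounds, Step~1 of Section~\ref{pf:star} and Fatou's lemma allow
us to take $\lambda$ regular. Then $f$ is of class $\mathcal C^2$ and eventually
equal to $m_0$. With $m$ and its derivatives evaluated at $t_s$,
\[
  f'(s)=\frac{m'}m,\qquad f''(s)=\frac1{m^2}\Big(m''-\frac{m'^2}m\Big).
\]
As $m_0\le m$, the first inequality of \eqref{eq:curv} gives
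$m'^2/m\le\frac32m''$. Hence $|f''(s)|\le m''(t_s)/m_0^2$. Since $t_s\ge s/m(0)$,
the second part of \eqref{eq:curv} yields $|H''|\le\Psi''$, where
\[
  \Psi(s)=\frac{-12e^{-2}(\E\Lambda)^2\log s+2\,(\E\lambda^*)\,s\log s}{m_0^2}.
\]
Jensen's inequality for the convex functions $\Psi\pm H$ now gives
\[
  |q_C-H(\theta)|\le\E\Psi(\theta X_C)-\Psi(\theta)
  \le\frac{7e^{-2}(\E\Lambda)^2+\theta\,\E\lambda^*}{m_0^2\,C},
\]
which implies \eqref{eq:pointwise}.

Next, write $f(\theta)=m_0+\int_0^\infty(s-\theta)^+f''(s)\dd s$. For
$g(\theta)=(s-\theta)^+$, the integrand in \eqref{eq:frullani} is non-negative
and the integral equals $s\ell_C$. Therefore
\[
  \int_0^\infty|\E f(\theta X_C)-f(\theta)|\frac{\dd\theta}\theta
  \le\ell_C\int_0^\infty s|f''(s)|\dd s .
\]
We have $\int_0^\infty sf''\dd s=m(0)-m_0$. By \eqref{eq:curv},
$f''\ge-m_0f'^2/(3f^2)$, and by \eqref{eq:hazard}, $s|f'(s)|\le m(0)$. So the
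negative part of $f''$ satisfies
\[
  \int_0^\infty s\,(f'')^-\dd s\le\frac{m(0)\,m_0}3\int_0^\infty\frac{|f'|}{f^2}\dd s
  =\frac{m(0)-m_0}3 .
\]
Thus $\int_0^\infty s|f''|\dd s\le\frac53(m(0)-m_0)$. Since
$\frac53\cdot\frac7{12}<1$, dividing by $m(0)$ proves the upper bound in
\eqref{eq:mean}. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{pf:general}

\paragraph{(i)}
The function $f$ is monotone and bounded, hence differentiable at almost every
$\theta$. At such a point,
$f(\theta s)=f(\theta)+\theta f'(\theta)(s-1)+\epsilon(s)(s-1)$, where $\epsilon$
is bounded and tends to $0$ at $1$. By the Cauchy--Schwarz inequality, the error
is at most $C^{-1/2}(\E\,\epsilon(X_C)^2)^{1/2}=o(C^{-1/2})$.

\paragraph{(ii)}
We use a lacunary construction of Weierstrass type. Let $\pi_k=1/((e-1)k!)$ for
$k\ge1$. Choose positive integers $\omega_k$ increasing so fast that
\[
  \omega_{k-1}/\omega_k=o(\pi_k),\qquad\varepsilon_{\omega_k^2}=o(\pi_k).
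\]
With probability $\pi_k$ a document has type $k$, and then
\[
  \lambda=R\,\big(\I_{[0,1/R]}+\I_{[L+1/R,\,L+2/R]}\big),\qquad R=\omega_k^2,
\]
where $L$ has density $(1+\omega_k^{-2})e^{-s}(1-\cos\omega_ks)\I\{s>0\}$. This
density is bounded by $4$ and is $6\omega_k$-Lipschitz on $\RR$. Counting the
gaps inside and between the boxes, we find $m=\sum_{k\ge1}\pi_km_k$, where
\[
  m_k(s)=m_0+2b(\omega_k^2s)+\beta\,\PP(L+W>s).
\]
Here $\beta=(1-e^{-1})^2$, and $W\in[0,2\omega_k^{-2}]$ is independent of $L$.
The function $b(s)=(e^{-1}-se^{-s})\I\{s\le1\}$ counts the gaps longer than $s$
for the intensity $\I_{[0,1]}$, and has a Lipschitz derivative.

Fix $\theta$, use the notation of Section~\ref{pf:expansion}, and let $K$ depend
on $\theta$. On $[t/2,\infty)$, the term in $b$ vanishes for all but finitely
many types. On this half-line, therefore, $|m_j'|\le K$ and $m_j'$ is
$K\omega_j$-Lipschitz, for all $j\ge1$. In particular $m$ is Lipschitz near $t$,
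and Lemma~\ref{lem:Z} shows that $\E Z$, $\E Z^2$ and $\PP(T_C<t/2)$ are
$O(1/C)$. Consequently $\Delta_j=\E m_j(T_C)-m_j(t)$ satisfies
\[
  |\Delta_j|\le K\min\big(\omega_j/C,\ C^{-1/2}\big).
\]
Now take $C=\omega_k^2$ and let $k\to\infty$. Then
\[
  \omega_k\sum_{j\ne k}\pi_j|\Delta_j|
  \le K\frac{\omega_{k-1}}{\omega_k}+K\sum_{j>k}\pi_j=o(\pi_k).
\]
For the remaining term, integrating the density of $L$ gives, uniformly in
$s\ge t/2$,
\[
  m_k(s)=m_0+\beta e^{-s}\Big(1+\frac{\sin\omega_ks}{\omega_k}\Big)+O(\omega_k^{-2}).
\]
We have $\E e^{-T_C}-e^{-t}=O(\omega_k^{-2})$, and
$\E e^{i\omega_kZ}\to e^{-\sigma^2/2}$ by Lemma~\ref{lem:Z}. Altogether,
\[
  \sqrt C\,\big(\E\mu_C-m(t)\big)
  =-\pi_k\Big(\beta e^{-t}\big(1-e^{-\sigma^2/2}\big)\sin\omega_kt+o(1)\Big).
\]
Finally, $\limsup_k|\sin\omega_kt|>0$ for almost every $t$. Indeed, by the
Riemann--Lebesgue lemma, the integral of $\sin^2\omega_kt$ over any set of finite
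measure tends to half that measure. Since $\varepsilon_C=o(\pi_k)$, the claim
follows.

\paragraph{(iii), upper bound.}
Fix $\varepsilon\in(0,1)$ and $s>0$. Cut $\RR$ into cells of length $s$, with an
independent uniform offset. A gap of length $l\in(s,(1+\varepsilon)s]$ joins two
adjacent cells with probability $2-l/s\ge1-\varepsilon$. Two adjacent cells are
joined by at most one gap of the tagged document, and only if both contain a
request. Let $\nu_i$ be the integral of $\lambda$ over cell $i$. Then
\[
  (1-\varepsilon)\big(m(s)-m((1+\varepsilon)s)\big)
  \le\E\sum_i(1-e^{-\nu_i})(1-e^{-\nu_{i+1}})
  \le\E\sum_i(1-e^{-\nu_i})^2\le\kappa\,m(0).
\]
We deduce that, whenever $0<\theta_1\le\theta_2\le(1+\varepsilon^2)\theta_1$,
\begin{equation}\label{eq:jump}
  H(\theta_2)-H(\theta_1)\le\frac\kappa{1-\varepsilon}+\varepsilon .
\end{equation}
To see this, take $s=t_{\theta_1}$. If $t_{\theta_2}\le(1+\varepsilon)s$, then
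\eqref{eq:jump} is immediate. Otherwise
\[
  \varepsilon s\,m((1+\varepsilon)s)\le\theta_2-\theta_1\le\varepsilon^2s\,m(0),
\]
so that $m(s)\le(\kappa/(1-\varepsilon)+\varepsilon)\,m(0)$, and \eqref{eq:jump}
holds again.

The difference $H(\theta X_C)-H(\theta)$ is non-negative when $X_C>1$ and
non-positive when $X_C<1$. By \eqref{eq:jump},
\[
  |q_C-H(\theta)|\le\Big(\frac\kappa{1-\varepsilon}+\varepsilon\Big)
  \max\{\PP(X_C<1),\PP(X_C>1)\}+\PP\big(|\log X_C|>\log(1+\varepsilon^2)\big).
\]
The right side depends neither on $\lambda$ nor on $\gamma$. Letting $C\to\infty$
and then $\varepsilon\to0$ gives the bound $\kappa/2$.

\paragraph{(iii), lower bound.}
Let $\nu$ attain the maximum defining $\kappa$, and let $p=1-e^{-\nu}$. For
$k\ge2$ and $0<\eta<1/2$, take
\[
  \lambda=\frac\nu\eta\sum_{j=0}^{k-1}\I_{[j,j+\eta]} .
\]
Then $m(0)=k\nu$. On $[\eta,1-\eta]$ we have $m=kp$, since $m$ counts the last
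request of each non-empty box. On $[1+\eta,\infty)$ we have $m\le kp-(k-1)p^2$,
since that request is no longer counted if the next box is non-empty.

As $\eta\to0$, we have $M(\eta)\to0$ and $M(1\pm\eta)\to kp$. So for fixed $s>0$
and small $\eta$, $f(s)=kp$ if $s<kp$, and $f(s)\le kp-(k-1)p^2$ if $s>kp$. For
fixed $C$ and $\theta<kp$, Fatou's lemma gives
\[
  \liminf_{\eta\to0}\big(q_C-H(\theta)\big)\ge\frac{(k-1)p^2}{k\nu}\,\PP(\theta X_C>kp).
\]
Letting $\theta\uparrow kp$, we see that the supremum of the error over sums of
$k$ boxes is at least $(1-1/k)\,\kappa\,\PP(X_C>1)$. Since $\PP(X_C>1)\to1/2$,
the cases $k\to\infty$ and $k=2$ give the two lower bounds. \qed

\end{document}
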